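\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Instability of radiative shock profiles]{Transverse instability of radiative shock profiles in an ideal gas}
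\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that planar shock profiles of the standard hyperbolic--elliptic model of a radiating ideal gas can be nonlinearly unstable in two and three dimensions. For every adiabatic exponent $1<\gamma<\gamma_*\approx1.22$ this happens on an explicit interval of Mach numbers once radiation is strong enough, although the inviscid shock with the same end states is uniformly stable. The cause is sound that is trapped in the Zel'dovich spike and amplified there by radiative cooling. A turning point analysis gives an unstable eigenvalue at every large transverse wave number, and a convergent series extends each unstable mode to an exact solution of the free boundary problem. For $\gamma$ near $1$ we also prove one-dimensional spectral stability at large amplitude, for all strengths of radiation. In that range the instability cannot be seen in the one-dimensional spectrum.
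\end{abstract}

\maketitle

\section{Introduction}

A hot inviscid gas exchanges energy with the radiation that it emits and absorbs. The standard model of this process \cite{VK} couples the Euler equations with an elliptic equation for the radiative flux $q$:
\begin{equation}\label{sys}
\begin{aligned}
\rho_t+\Div(\rho\bu)&=0,\\
(\rho\bu)_t+\Div(\rho\bu\otimes\bu)+\nabla p&=0,\\
(\rho E)_t+\Div\big((\rho E+p)\bu+q\big)&=0,\\
-\nabla\Div q+aq+b\nabla\theta^4&=0.
\end{aligned}
\end{equation}
Here $a,b>0$ are constants and the gas is ideal:
\[
p=\rho\theta,\qquad E=\frac{\theta}{\gamma-1}+\frac{|\bu|^2}{2},\qquad c=\sqrt{\gamma\theta}\quad\text{(sound speed)}.
\]
We take $(x,y)\in\R^2$ and $\bu=(u,w)$. Our solutions also serve in three dimensions, as solutions independent of the third variable.

Every Lax shock of the Euler equations is resolved by a traveling wave of \eqref{sys}, unique up to translation, called its \emph{radiative shock profile} \cite{Mas}. Nguyen, Plaza and Zumbrun \cite{NPZ} proved that profiles of small amplitude are nonlinearly stable in one dimension, and proposed extending the analysis to the whole domain of existence. We show that at finite amplitude the answer depends on the dimension, and that in two dimensions stability can fail.

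We work in the frame of the shock and choose units in which $a=1$ and the fluxes of mass and momentum equal $1$. Three parameters remain: $\gamma$, the upstream Mach number $M>1$, and the dimensionless radiation strength $b>0$. At fixed $M$, large $b$ means a hot or rarefied gas. Put
\[
B=b\theta^4,\qquad \mu=\frac{\gamma-1}{\gamma+1},\qquad u_*=\frac{\gamma}{\gamma+1}.
\]
A profile with $u(\pm\infty)=u_\pm$ has $w=0$, $q=(-N',0)$ and
\begin{equation}\label{prof}
\begin{gathered}
\rho=1/u,\qquad p=1-u,\qquad \theta=\theta(u)=u(1-u),\\
N'=\frac{(u_--u)(u-u_+)}{2\mu},\qquad N-N''=B,
\end{gathered}
\end{equation}
where $N$ is the radiative energy. The end states satisfy
\[
u_-+u_+=2u_*=1+\mu,\qquad \mu<u_+<u_*,\qquad M^2=\frac{u_-}{\gamma(1-u_-)}.
\]
We assume throughout that
\begin{equation}\tag{H}\label{H}
1<\gamma<2,\qquad M^2>\frac{2\gamma-1}{\gamma(2-\gamma)}\quad\Big(\text{equivalently, }u_+<\frac1{\gamma+1}\Big).
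\end{equation}
Then $u$ decreases and has one jump, the \emph{subshock}, which we place at $x=0$ (Lemma \ref{lem-prof}). Behind the subshock the temperature exceeds its final value. This overshoot is the Zel'dovich spike.

Two functions govern the propagation of sound in $x>0$:
\begin{equation}\label{etag}
\eta=c^2-u^2=(\gamma+1)u(u_*-u),\qquad
g=\frac{\gamma-1}{p}\Big(\frac{4-3\gamma}{\gamma}B-N\Big).
\end{equation}
The first determines where rays turn, and is largest at $u=u_m:=u_*/2$. The second is the rate at which acoustic wave action grows. Our instability condition is:
\begin{equation}\tag{I}\label{I}
\text{there is $x_m>0$ with $u(x_m)=u_m$, and $g(x_m)>0$.}
\end{equation}

\subsection{Main results}
Let $\gamma_*\approx1.22$ be the unique root in $(1,4/3)$ of
\[
81\gamma(2-\gamma)^4=(4-3\gamma)(2+\gamma)^4.
\]
For $1<\gamma<\gamma_*$, let $\mathcal M(\gamma)$ be the set of Mach numbers for which
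\begin{equation}\label{window}
u_m-\mu<u_+<u_m,\qquad \theta(u_+)^4<\frac{4-3\gamma}{\gamma}\,\theta(u_m)^4.
\end{equation}
It is a nonempty open interval (Proposition \ref{prop-window}). For instance, $\mathcal M(1.1)\supset[2.08,2.13]$ and $\mathcal M(1.2)\supset[2.84,2.88]$.

We consider entropy solutions that are periodic in $y$ and smooth up to a single shock front $x=\varphi(t,y)$. The $H^s$ size of the perturbation is the $H^s$ norm of $\varphi$ plus the $H^s$ norms, on $\{x<0\}$ and on $\{x>0\}$, of the difference between $(\rho,\bu,\theta,q)(t,x+\varphi,y)$ and the profile.

\begin{theorem}\label{theo-main}
Let $1<\gamma<\gamma_*$ and $M\in\mathcal M(\gamma)$. There is $b_0$ such that for every $b\ge b_0$ the radiative shock profile is nonlinearly orbitally unstable, for every period in $y$.

More precisely, there is $\eps_0>0$, depending on the profile and the period, with the following property. For all $s\ge0$ and small $\delta>0$ there is a solution of \eqref{sys} on an interval $[0,T_\delta]$, with $T_\delta\le C_s|\log\delta|$, whose initial perturbation has $H^s$ size less than $\delta$ and which satisfies
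\[
\max_y\varphi(T_\delta,y)-\min_y\varphi(T_\delta,y)\ge\eps_0.
\]
At time $T_\delta$ its $L^2$ distance from every translate of the profile is at least $\eps_0$.

The same conclusions hold for every profile satisfying \eqref{H} and \eqref{I}.
\end{theorem}

The theorem rests on the following description of normal modes $e^{\lambda t+iky}$. The eigenvalue problem is written out in Section \ref{sec-frame}.

\begin{theorem}\label{theo-spec}
Assume \eqref{H} and \eqref{I}. There are numbers $\Gamma>0$ arbitrarily close to $g(x_m)/2$, and for each of them a speed $\zeta>0$, such that for every sufficiently large $k$ there is an eigenvalue $\lambda(k)$ with
\[
\Re\lambda(k)=\Gamma+\cO(k^{-1/2}),\qquad \Im\lambda(k)=k\zeta+\cO(1).
\]
Its eigenfunction decays exponentially in $x$ and has nonzero front displacement.
\end{theorem}

In the appendix we prove a complementary result for planar perturbations.

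\begin{theorem}\label{theo-1d}
For every compact interval $I\subset(1,\infty)$ there is $\gamma_0>1$ such that, for $1<\gamma<\gamma_0$, $M\in I$ and \emph{every} $b>0$, the profile is spectrally stable in one dimension. That is, for $k=0$ there is no eigenvalue $\lambda\ne0$ with $\Re\lambda\ge0$.
\end{theorem}

\begin{corollary}
For $\gamma$ near $1$, $M\in\mathcal M(\gamma)$ and $b$ large, the profile is spectrally stable in one dimension and nonlinearly unstable in two.
\end{corollary}

\begin{proof}
By \eqref{window}, $\mathcal M(\gamma)$ shrinks to the point $\sqrt3$ as $\gamma\to1$. Apply Theorems \ref{theo-main} and \ref{theo-1d}.
\end{proof}

\subsubsection{Discussion}
The profiles were computed in \cite{HB}. They were constructed for weak shocks in \cite{LCG1,LMS}, and for strong shocks in \cite{CGLL,Mas}. The stability results for \eqref{sys} known to us concern weak shocks in one dimension; see \cite{LCG2,NPZ} and the recent work \cite{CE} on composite waves. In several dimensions, Nguyen \cite{Ng} deduced stability of weak profiles of genuinely coupled hyperbolic--elliptic systems from an Evans function condition, which he took as a hypothesis. To our knowledge, Theorem \ref{theo-main} is the first instability result for profiles of \eqref{sys}.

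The instability comes from the internal structure of the wave. Both the subshock and the inviscid shock joining the end states are uniformly stable in the sense of Majda \cite{Maj}, as is every shock in an ideal gas. For the viscous profiles of an ideal gas, computations indicate multidimensional stability \cite{HLZ}. Unstable cooling layers are well known in astrophysics \cite{CI,Be}, from numerical studies of a different model, in which the radiation escapes according to a prescribed cooling law.

The trapping mechanism is due to Erpenbeck \cite{Er}, who found it in detonations, including those for which $c^2-u^2$ has an interior maximum. His analysis was made rigorous by Lafitte, Williams and Zumbrun \cite{LWZ}. Amplification of sound by heating and cooling is Field's isentropic instability \cite{Fi}. In \eqref{sys} there is no release of stored energy, and radiation damps sound about every constant state. The new observation is that inside the spike the gas can be far enough from equilibrium to reverse the sign of this damping, exactly where the trapped rays spend most of their time. The nonlinear step borrows from Grenier's expansions \cite{Gr} and from the parametrization method for invariant manifolds \cite{CFL}.

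Our results have limits. Under \eqref{H}, condition \eqref{I} never holds for $\gamma\ge\gamma_*$, so we prove nothing for $\gamma=7/5$ or $5/3$. Exponents below $\gamma_*$ are commonly used as effective values for ionizing gases. We do not claim that $\mathcal M(\gamma)$ contains all unstable Mach numbers, and we do not settle one-dimensional stability on the whole domain of existence.

\subsection{Abstract framework}\label{sec-frame}
For a solution of \eqref{sys} put $\tilde n=B-\Div q$. Then $q=-\nabla\tilde n$ and $(1-\Delta)\tilde n=B$. Since $B$ is bounded, $q$ is continuous, and the jump conditions are those of the Euler equations. Let $\tilde V=(\rho,u,w,\theta)$, and let $F_0,F_1,F_2$ be the conserved densities and the Euler fluxes. After replacing $x$ by $x-\varphi(t,y)$, the problem reads
\begin{gather}
A_0(\partial_t-\varphi_t\partial_x)\tilde V+A_1\tilde V_x+A_2(\partial_y-\varphi_y\partial_x)\tilde V=\theta^{-1}(\tilde n-B)e_4,\quad x\ne0,\label{NL1}\\
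[F_1]-\varphi_t[F_0]-\varphi_y[F_2]=0,\label{NL2}\\
(1-\Delta)\tilde n=B+\partial_x(\varphi_y^2\tilde n_x-\varphi_y\tilde n_y)-\partial_y(\varphi_y\tilde n_x).\label{NL3}
\end{gather}
Brackets denote jumps at $x=0$, and \eqref{NL3} holds across $x=0$ in the sense of distributions. The matrices $A_j(\tilde V)$ are symmetric, with
\[
A_0=\diag\Big(\frac\theta\rho,\ \rho,\ \rho,\ \frac{\rho}{(\gamma-1)\theta}\Big).
\]

From now on $\rho,u,p,\theta,c,B$ and $B_\theta=4b\theta^3$ refer to the profile $\bar V$. Subscripts $\ell$ and $r$ denote values at $0-$ and $0+$, and $M_\ell>1>M_r$ are the values of $u/c$ there.

Let $\cB$ be the space of bounded, square integrable functions that are continuous up to $x=0$ from each side, with norm $\|f\|=|f|_{L^\infty}+|f|_{L^2}$. Let $\cB^1$ consist of those $f\in\cB$ whose derivative on $x\neq0$ is in $\cB$. Linearize \eqref{NL1}--\eqref{NL3} about the profile, insert $(V,n,\varphi)e^{\lambda t+iky}$ with $k\in\R$, and eliminate $n$ by the last equation. This defines a bounded operator, affine in $\lambda$,
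\[
L(\lambda,k):\cB^1\times\C\to\cB\times\C^4,
\]
acting on $(V,\varphi)$. We call $\lambda$ an \emph{eigenvalue} if $L(\lambda,k)$ has nontrivial kernel.

In the unknowns $\dot V=V-\varphi\bar V'=(\varrho,U,W,\vartheta)$ and $\dot n=n-\varphi N'$, the eigenvalue equations are
\begin{gather}
A_1\dot V'+(\lambda A_0+ikA_2+C_0)\dot V+\theta^{-1}(B_\theta\vartheta-\dot n)e_4=0,\quad x\ne0,\label{E1}\\
(1+k^2)\dot n-\dot n''=B_\theta\vartheta-\varphi[B]\delta_0,\label{E2}
\end{gather}
with $C_0(x)=\cO(|u'|)$, together with the linearization of \eqref{NL2}. Introduce the perturbations of pressure and entropy,
\[
\pi=\theta\varrho+\rho\vartheta,\qquad s=\frac{\pi}{\gamma p}-\frac\varrho\rho .
\]
Behind a normal shock moving with speed $\sigma$ one has
\[
p_r=\frac{2\rho_\ell(u_\ell-\sigma)^2}{\gamma+1}-\mu p_\ell,\qquad
u_r-\sigma=\mu(u_\ell-\sigma)+\frac{2c_\ell^2}{(\gamma+1)(u_\ell-\sigma)}.
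\]
The tangential velocity is continuous, and $u_\ell-u_r=2\eta_r/((\gamma+1)u_r)$ on the profile. So, with $\psi=2\varphi/(\gamma+1)$ and a constant $s_0$, the linearized jump conditions are
\begin{equation}\label{RH}
\pi=-2\lambda\psi,\quad U=(1+M_\ell^{-2})\lambda\psi,\quad W=\frac{ik\eta}{u}\psi,\quad s=s_0\lambda\psi\qquad\text{at }x=0+,
\end{equation}
up to linear terms in $\dot V(0-)$ and $\varphi$ with coefficients independent of $\lambda$ and $k$.

On each half-line, \eqref{E1}--\eqref{E2} is a nonsingular first-order system for $(\dot V,\dot n,\dot n')$. If $\Re\lambda>0$, its limits at $\pm\infty$ have no imaginary eigenvalue. Indeed, a limiting solution proportional to $e^{ik_1x}$, $k_1\in\R$, satisfies
\[
\Re\lambda\ \dot V^*A_0\dot V+\frac{B_\theta}{\theta}\,\frac{k_1^2+k^2}{1+k_1^2+k^2}\,|\vartheta|^2=0,
\]
and so vanishes. The system therefore has an exponential dichotomy on each half-line. It follows that, for $\Re\lambda>0$, \emph{bounded solutions decay exponentially and $L(\lambda,k)$ is Fredholm}.

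\section{Construction of the profile}

\subsection{The phase plane}
Existence is contained in \cite{Mas}. We repeat the short argument because we need bounds on the subshock.

\begin{lemma}\label{lem-prof}
Assume \eqref{H}. For every $b>0$ there is a profile that is smooth, with $u'<0$, on $(-\infty,0]$ and on $[0,\infty)$, and converges exponentially with all derivatives at $\pm\infty$. Its jump is a Lax shock, with
\[
u_\ell=u_--z_0>u_*,\qquad u_r=u_++z_0<u_*,\qquad 0<z_0<\mu .
\]
The function $N$ is increasing, and $b\theta(u_\ell)^4<N<b\theta(u_+)^4$ on $[0,\infty)$. For fixed $\gamma$ and $M$, $z_0\to\mu$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $d=u_*-u_+$, so that $d>\mu$ by \eqref{H}. Write $u=u_--z$ upstream and $u=u_++z$ downstream, with $0\le z<d$. Then \eqref{prof} becomes
\[
H'(z)z'=N-B_\pm(z),\qquad N'=H(z),
\]
where $H(z)=z(2d-z)/(2\mu)$ and $B_\pm(z)=b\,\theta(u_\pm\pm z)^4$. The rest points $(0,B_\pm(0))$ are saddles, since the Jacobian determinant there is $-1$. For $z>0$, orbits cross the curve $N=B_\pm(z)$ only upward.

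Upstream, the branch of the unstable manifold in $z>0$ therefore stays in $N>B_-$, where $z$ and $N$ increase. It is a graph $N=N_-(z)$. The function $B_-$ is increasing because $u>u_*>1/2$. Hence $Y=N_--B_-$ satisfies $Y\,dY/dz\le HH'$, and
\[
B_-<N_-\le B_-+H.
\]
Downstream, the branch of the stable manifold in $z>0$ stays in $N<B_+$ and is the graph of a decreasing function $N_+(z)$. We have $B_+(z)\ge B_+(0)$ because $u_+\le u<u_*<1-u_+$. Hence $Y=B_+(0)-N_+$ also satisfies $Y\,dY/dz\le HH'$, and
\[
B_+(0)-H\le N_+<B_+(0).
\]
These bounds and $N'=H(z)$ show that both graphs extend over $0<z<d$.

Since $u_--\mu=1-u_+$, we have $B_-(\mu)=B_+(0)$. So the increasing function $N_--N_+$ is negative at $0$ and positive at $\mu$. Let $z_0$ be its zero. Joining the two orbits at $z=z_0$ makes $N$ and $N'$ continuous and gives the profile. Finally,
\[
0<b\big(\theta(u_--\mu)^4-\theta(u_--z_0)^4\big)=B_+(0)-B_-(z_0)\le2H(\mu),
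\]
so $z_0\to\mu$ as $b\to\infty$.
\end{proof}

\subsection{The instability condition}

\begin{proposition}\label{prop-window}
For $1<\gamma<\gamma_*$, the set $\mathcal M(\gamma)$ is a nonempty open interval. If $M\in\mathcal M(\gamma)$, then \eqref{H} holds, and \eqref{I} holds for all large $b$. Conversely, \eqref{H} and \eqref{I} imply $\gamma<\gamma_*$. Moreover $6/5<\gamma_*<5/4$.
\end{proposition}

\begin{proof}
Since $1+\mu=4u_m$,
\[
\frac{\theta(u_m-\mu)}{\theta(u_m)}=\frac{\theta(3u_m)}{\theta(u_m)}=\frac{3(2-\gamma)}{2+\gamma}.
\]
Consider the inequality
\begin{equation}\label{gam}
\Big(\frac{3(2-\gamma)}{2+\gamma}\Big)^4<\frac{4-3\gamma}{\gamma}.
\end{equation}
It fails for $\gamma\ge4/3$. On $[1,4/3)$, the logarithm of the ratio of the right side to the left side vanishes at $1$ and tends to $-\infty$ at $4/3$. Its derivative has the sign of $-11\gamma^2+16\gamma-4$, which changes once, from positive to negative. Thus $\gamma_*$ is well defined, and for $\gamma>1$, \eqref{gam} is equivalent to $\gamma<\gamma_*$. Substitution shows that \eqref{gam} holds at $6/5$ and fails at $5/4$.

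Let $\gamma<\gamma_*$. Then $\mu<u_m-\mu$ and $u_m<1/(\gamma+1)<1/2$. By \eqref{gam} and the monotonicity of $\theta$ on $(0,1/2)$, \eqref{window} defines a nonempty open interval of admissible $u_+$, on which \eqref{H} holds. The Mach number is a decreasing function of $u_+$. For large $b$, Lemma \ref{lem-prof} gives $u_r>u_m>u_+$, so $x_m$ exists. Also $N(x_m)<b\theta(u_+)^4$, so $g(x_m)>0$ by \eqref{window}.

Conversely, \eqref{I} gives $u_r>u_m$, hence $1/2<u_\ell<3u_m<1$. Then $N(x_m)>b\theta(u_\ell)^4>b\theta(3u_m)^4$, and $g(x_m)>0$ forces \eqref{gam}.
\end{proof}

\section{Construction of the unstable modes}

\subsection{Outline}
Assume \eqref{H} and \eqref{I}. On $[0,\infty)$ the function $\eta$ is positive, increases up to a nondegenerate maximum at $x_m$, and then decreases. Fix $\zeta>0$ with
\[
\max\{\eta_r,\eta(+\infty)\}<\zeta^2<\eta(x_m).
\]
Then $\eta-\zeta^2$ has two simple zeros $x_1<x_m<x_2$. Sound with transverse phase speed $\zeta$ propagates in $(0,x_1)$ and is evanescent in $(x_1,x_2)$. Define
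\begin{equation}\label{TG}
\begin{gathered}
\tau=\frac{c\,\zeta}{\eta\sqrt{\zeta^2-\eta}},\qquad T=2\int_0^{x_1}\tau\,dx,\qquad G=\int_0^{x_1}g\tau\,dx,\\
\xi=\sqrt{1-\eta_r/\zeta^2},\qquad a_\pm=(1\pm M_r\xi)\big(\xi^2\mp2M_r\xi+M_\ell^{-2}\big).
\end{gathered}
\end{equation}
Note that $a_->0$. The number $T$ is the time a ray takes to go from the subshock to $x_1$ and back, $e^G$ is its gain in amplitude, and $|a_+/a_-|$ is the modulus of the reflection coefficient at the subshock.

\begin{proposition}\label{prop-modes}
Suppose that $a_+\ne0$ and
\[
\Gamma(\zeta):=\frac{G+\log|a_+/a_-|}{T}>0.
\]
Then for every large $k$ there is an eigenvalue $\lambda=ik\zeta+\nu$ with $\nu=\cO(1)$ and $\Re\nu=\Gamma(\zeta)+\cO(k^{-1/2})$. Its eigenfunction has $\varphi\ne0$.
\end{proposition}

In the proof, $\lambda=ik\zeta+\nu$, with $\nu$ in a fixed compact subset of $\{\Re\nu>0\}$. A symbol such as $\cO(\Phi,s)$ denotes a linear expression in the listed unknowns whose coefficients are analytic in $\nu$ and bounded uniformly in $x$, $\nu$ and large $k$. In Section \ref{sec-sep} the $x$-derivatives of these coefficients are bounded too.

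\subsection{Separation of the acoustic modes}\label{sec-sep}
Let $D=\lambda+u\partial_x$ and $h=4(\gamma-1)B/(\gamma p)$. The nonlinear pressure equation is
\[
p_t+\bu\cdot\nabla p+\gamma p\Div\bu=(\gamma-1)(\tilde n-B).
\]
Using $\vartheta/\theta=s+(\gamma-1)\pi/(\gamma p)$ and $p'=-u'$, we can write \eqref{E1} as
\begin{align}
D\pi-u'U+\gamma p(U'+ikW)+\big(\gamma u'+(\gamma-1)h\big)\pi&=\cO(s,\dot n),\label{ea}\\
\rho(D+u')U+uu'(c^{-2}\pi-\rho s)+\pi'&=0,\label{eb}\\
\rho DW+ik\pi&=0,\label{ec}\\
Ds+hs&=\cO(U,\pi,\dot n).\label{ed}
\end{align}
On $x>0$ define $\Phi$ and $\Upsilon$ by
\[
W=ik\Phi,\qquad U=\Phi'+\Upsilon-\alpha\Phi,\qquad \alpha=\rho(1-u^2/c^2)u'.
\]
Equation \eqref{ec} says that $\pi=-\rho D\Phi$. Since $(D+u')\Phi'=(D\Phi)'$, equation \eqref{eb} gives $(D+u')(U-\Phi')=uu's-\alpha D\Phi$. Equivalently,
\begin{equation}\label{ups}
(D+u')\Upsilon=uu's+(u\alpha)'\Phi.
\end{equation}
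Substitute into \eqref{ea} and divide by $-\rho$. As $uu'+c^2\alpha=c^2u'/u$, we obtain
\[
D^2\Phi-c^2(\Phi''-k^2\Phi)+\frac{c^2u'}{u}\Phi'+(\gamma-1)(u'+h)D\Phi=c^2\Upsilon'+\cO(\Upsilon,s,\Phi,\dot n).
\]
By \eqref{prof} we have $u(c^2)'/c^2=(1-\gamma u^2/c^2)u'$ and $(u_*-u)u'=\mu(N-B)$. The second identity and \eqref{etag} give
\[
g=-\gamma(1-u^2/c^2)u'-(\gamma-1)h.
\]
Hence
\begin{equation}\label{wave}
D(c^{-2}D\Phi)-\rho^{-1}(\rho\Phi')'+k^2\Phi-gc^{-2}D\Phi=\Upsilon'+\cO(\Upsilon,s,\Phi,\dot n).
\end{equation}
For $g=0$ the left side is Pierce's action-conserving wave operator \cite{Pi}.

Put $Y=(k\Phi,\Phi')$ and $Z=(\Upsilon,s)$, where $\Phi'$ is expressed through $\pi$ and $W$ by \eqref{ec}. The map $\dot V\mapsto(Y,Z)$ is, up to $\cO(k^{-1})$, a uniformly invertible matrix independent of $k$ and $\nu$. Equations \eqref{ed}--\eqref{wave} take the form
\begin{align*}
Y'&=(k\mathcal A+\mathcal A_1)Y+k\Upsilon\mathbf a+\cO(Z)+\cO(k^{-1}Y,\dot n),\\
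Z'&=-(ik\zeta/u)Z+\cO(Z)+\big(0,\cO(Y)\big)+\cO(k^{-1}Y,\dot n).
\end{align*}
Here $k\mathcal A+\mathcal A_1$ comes from the left side of \eqref{wave}. The eigenvalues $\sigma$ of $\mathcal A$ solve $(i\zeta+u\sigma)^2=c^2(\sigma^2-1)$, and $\sigma=-i\zeta/u$ is never a root. So $\mathcal A+i\zeta/u$ has a bounded inverse on $[0,\infty)$.

Replacing $Y$ by $Y+\Upsilon(\mathcal A+i\zeta/u)^{-1}\mathbf a$ removes the term $k\Upsilon\mathbf a$. This does not alter $\mathcal A_1$, because $Y$ enters \eqref{ups} only at order $k^{-1}$. By the same invertibility, a further substitution $I+\cO(k^{-1})$ removes the off-diagonal blocks of order one. Keeping the names $Y,Z$, we arrive at
\begin{equation}\label{block}
\begin{aligned}
Y'&=(k\mathcal A+\mathcal A_1)Y+\cO(k^{-1}\dot V,\dot n),\\
Z'&=(-ik\zeta/u+\mathcal A_2)Z+\cO(k^{-1}\dot V,\dot n).
\end{aligned}
\end{equation}
The matrix $\mathcal A_2$ is independent of $k$. It converges exponentially to a triangular matrix whose diagonal entries are the limits of $-\nu/u$ and $-(\nu+h)/u$. The forward propagator of the second block therefore decays exponentially, uniformly in $k$ and $\nu$.

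It remains to simplify the first block. Up to $\cO(\Phi)$, the term in $g$ in \eqref{wave} amounts to replacing $\lambda$ by $\Lambda=\lambda-g/2$. After multiplication by $\rho=1/u$, the left side is then
\[
-(m\Phi')'+2\Lambda c^{-2}\Phi'+(\Lambda c^{-2})'\Phi+\rho(\Lambda^2c^{-2}+k^2)\Phi,\qquad m=\frac{\eta}{uc^2}.
\]
Set
\begin{equation}\label{gauge}
k\Phi=\Big(\frac{m(0)}{m}\Big)^{1/2}\exp\Big(\int_0^x\frac{u\Lambda}{\eta}\Big)P .
\end{equation}
The homogeneous equation becomes $P''=c^2\eta^{-2}(\Lambda^2+\eta k^2)P+\cO(P)$, that is,
\begin{equation}\label{schr}
\begin{gathered}
P''=(k^2Q_0+kQ_1)P+\cO(P),\\
Q_0=\frac{c^2(\eta-\zeta^2)}{\eta^2},\qquad Q_1=\frac{2i\zeta c^2}{\eta^2}\Big(\nu-\frac g2\Big).
\end{gathered}
\end{equation}
Terms $\cO(P,P'/k)$ in \eqref{schr} contribute only to the remainder in \eqref{block}. We are free to choose them so that the equation can be solved explicitly.

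\subsection{Solutions near the turning points}
Where $Q_0<0$ we take $\sqrt{Q_0}=i|Q_0|^{1/2}$, so that $Q_1/(2\sqrt{Q_0})=(\nu-g/2)\tau$. Since $g(+\infty)<0$, we can fix $X>x_2$ with $g<0$ on $[X,\infty)$. Put
\begin{align*}
\omega(x)&=\exp\Big(k\int_0^x\max(Q_0,0)^{1/2}+\int_X^{\max(x,X)}(\Re\nu-g/2)\tau\Big),\\
\mathcal E&=\frac{1-i}{\sqrt2}\exp\Big(ik\int_0^{x_1}|Q_0|^{1/2}+\frac{\nu T-G}{2}\Big).
\end{align*}

\begin{lemma}\label{lem-airy}
There is a matrix $R=\cO(k^{-1})$, piecewise continuous on $[0,\infty)$, such that
\begin{equation}\label{model}
\bP'=\begin{pmatrix}0&k\\ kQ_0+Q_1&0\end{pmatrix}\bP+R\bP
\end{equation}
has solutions $\bP_1,\bP_2$, analytic in $\nu$, with
\[
|\bP_1|\le Ck^{1/6}\omega^{-1},\qquad|\bP_2|\le Ck^{1/6}\omega,\qquad|\det(\bP_1,\bP_2)|\ge C^{-1},
\]
and
\begin{equation}\label{P0}
\bP_1(0)=\mathcal E\big(1,-\sqrt{Q_0(0)}\big)+\mathcal E^{-1}\big(1,\sqrt{Q_0(0)}\big)+\cO(k^{-1}).
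\end{equation}
\end{lemma}

\begin{proof}
On each of $[0,x_m]$, $[x_m,X]$ and $[X,\infty)$ we give a two-dimensional space of functions $P$ such that $\bP=(P,P'/k)$ solves a system of the form \eqref{model}.

On $[X,\infty)$ take the span of
\begin{equation}\label{WKB}
P_\pm=|Q_0|^{-1/4}\exp\Big(\pm\int^x\Big(k\sqrt{Q_0}+\frac{Q_1}{2\sqrt{Q_0}}\Big)\Big).
\end{equation}
Each satisfies an equation of the form \eqref{schr}. The corresponding vectors have directions $(1,\pm\sqrt{Q_0})+\cO(k^{-1})$, which are uniformly transverse, and their determinant is constant up to a factor $1+\cO(k^{-1})$.

Each of the other two intervals contains one turning point $x_j$, and there we use Langer's construction \cite{La}. Let $z$ be the smooth function with $z(z')^2=Q_0$ and $z'\ne0$. If $\mathcal Y$ solves Airy's equation, then $f=k^{1/6}|z'|^{-1/2}\mathcal Y(k^{2/3}z)$ satisfies $f''=k^2Q_0f+rf$, with $r$ smooth and independent of $k$. Let
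\[
\Theta=\int_{x_j}^x\frac{Q_1}{2\sqrt{Q_0}},\qquad \alpha_1=\cosh\Theta,\qquad\alpha_2=\frac{\sinh\Theta}{\sqrt{Q_0}}.
\]
Since $\Theta/\sqrt{Q_0}$ is smooth across $x_j$, so are $\alpha_1$ and $\alpha_2$. They are entire in $\nu$ and satisfy
\[
2\alpha_1'=Q_1\alpha_2,\qquad 2Q_0\alpha_2'+Q_0'\alpha_2=Q_1\alpha_1,\qquad\alpha_1^2-Q_0\alpha_2^2=1.
\]
For $P=\alpha_1f+\alpha_2f'/k$, these identities give $P''-(k^2Q_0+kQ_1)P=\cO(f,f'/k)$ and
\[
\binom{P}{P'/k}=\left(\begin{pmatrix}\alpha_1&\alpha_2\\Q_0\alpha_2&\alpha_1\end{pmatrix}+\cO(k^{-1})\right)\binom{f}{f'/k}.
\]
The leading matrix has determinant $1$ and multiplies $(1,\pm\sqrt{Q_0})$ by $e^{\pm\Theta}$. Thus $\bP$ solves a system of the form \eqref{model}.

Write $\mathrm{Ai}_j,\mathrm{Bi}_j$ for the solutions obtained from $\mathcal Y=\mathrm{Ai},\mathrm{Bi}$. By the classical asymptotics of Airy functions, they are $\cO(k^{1/6})$ where $Q_0\le0$. In the barrier $[x_1,x_2]$ they are bounded by $Ck^{1/6}\exp(\mp k|\int_{x_j}^x\sqrt{Q_0}|)$, with the upper sign for $\mathrm{Ai}_j$. At $x_m$ they are single waves \eqref{WKB}, with relative error $\cO(k^{-1})$. At $0$ and $X$ the same is true of $\mathrm{Bi}_j\pm i\,\mathrm{Ai}_j$.

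Start with the solution $P_-$ on $[X,\infty)$. On $[x_m,X]$ it is a multiple of $\mathrm{Bi}_2+\cO(1)\mathrm{Ai}_2$, so it grows to the left through the barrier. At $x_m$ its direction is $(1,-\sqrt{Q_0})+\cO(k^{-1})$. Hence on $[0,x_m]$ it is a multiple of
\[
\mathrm{Ai}_1+\cO\big(k^{-1}\omega(x_m)^{-2}\big)\mathrm{Bi}_1.
\]
Let $\bP_1$ be this solution, normalized so that the coefficient of $\mathrm{Ai}_1$ is a suitable constant. The oscillatory asymptotics of $\mathrm{Ai}$ give \eqref{P0}, and the preceding description gives the bound on $\bP_1$. Let $\bP_2$ equal $\mathrm{Bi}_1$ on $[0,x_m]$. Expanding it in the next basis at $x_m$, and again at $X$, gives its bound. The determinant is bounded below at $x=0$, and changes by a factor $1+\cO(k^{-1})$ on each of the three intervals.
\end{proof}

Return to the variable $Y$ through \eqref{gauge}, and call the result the \emph{model acoustic system}. On $[X,\infty)$ we have $\Re\nu-g/2\ge\Re\nu>0$ and $\tau-u/\eta\ge(c-u)/\eta\geq C^{-1}$. So $\omega$ grows exponentially faster than the factor in \eqref{gauge}. Consequently $\bP_1$ gives a solution $Y^0$ with $|Y^0|_{L^\infty}\le Ck^{1/6}$. Variation of constants with $\bP_1,\bP_2$ gives a Green kernel bounded by
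\begin{equation}\label{green}
Ck^{1/3}e^{-|x-x'|/C}.
\end{equation}

\subsection{The eigenvalue condition}

\begin{proof}[Proof of Proposition \ref{prop-modes}]
We first express \eqref{RH} in terms of $(Y,Z)$. Put $\chi=U-uW/\zeta$. At leading order, $\{Y=0\}$ is the eigenspace on which $D=0$, and there \eqref{ea} and \eqref{ec} give $\pi=\chi=0$. Thus, up to $\cO(k^{-1}\dot V)$, $\pi$ and $\chi$ are functions of $Y$ alone. They can be computed on $\{Z=0\}$, and at $x=0+$ we find
\[
\pi=-\frac{i\zeta c^2}{u\eta}P-\frac{P'}k,\qquad \chi=\frac{iu(\zeta^2-\eta)}{\eta\zeta}P+\frac{P'}k.
\]
For $(P,P'/k)=(1,\pm\sqrt{Q_0(0)})$ this gives
\[
\pi=-\frac{i\zeta c^2}{u\eta}(1\pm M_r\xi),\qquad\chi=\mp M_r\xi\,\pi.
\]
Therefore $\pi$ and $\mathfrak b:=2\chi+(\xi^2+M_\ell^{-2})\pi$ are coordinates for $Y(0)$. On these two vectors, $\mathfrak b$ equals $a_\pm$ times a common nonzero constant. With the norm $\|(\dot V,\varphi)\|_k=|\dot V|_{L^\infty}+k|\varphi|$, conditions \eqref{RH} are equivalent to
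\begin{equation}\label{RH2}
-2i\zeta k\psi=\pi(Y(0)),\qquad Z(0)=k\psi\,\mathbf z,\qquad\mathfrak b(Y(0))=0,
\end{equation}
for a fixed vector $\mathbf z$, up to linear remainders of size $C(|\dot V(0-)|+k^{-1}\|(\dot V,\varphi)\|_k)$.

Next, the kernel of $(1+k^2-\partial_x^2)^{-1}$ has $L^1$ norm at most $k^{-2}$ and supremum at most $k^{-1}$. So \eqref{E2} defines $\dot n$ as a linear function of $(\dot V,\varphi)$, with
\[
|\dot n|_{L^\infty}\le Ck^{-2}\|(\dot V,\varphi)\|_k.
\]
On $x<0$ the flow is supersonic, so $A_1$ is positive definite. By symmetry, \eqref{E1} gives
\[
(\dot V^*A_1\dot V)'\le(-C^{-1}+C|u'|)|\dot V|^2+C|\dot n||\dot V|.
\]
Since $u'$ is integrable, for given $\dot n$ there is a unique bounded solution on $x<0$, and it is bounded by $C|\dot n|_{L^\infty}$.

We now impose all the equations except the last one in \eqref{RH2}, as follows. On $x<0$, $\dot V$ is the solution just found. On $x>0$, $Y$ is $Y^0$ plus the Green operator \eqref{green} applied to the remainder $\cO(k^{-1}\dot V,\dot n)$ by which \eqref{block} differs from the model acoustic system. The first two equations of \eqref{RH2}, with their remainders, give $\psi$ and $Z(0)$. Then $Z$ is obtained by integrating \eqref{block} forward. Together these form a linear equation
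\[
(\dot V,\varphi)=(\dot V^0,\varphi^0)+\mathcal T(\dot V,\varphi),\qquad
\|(\dot V^0,\varphi^0)\|_k\le Ck^{1/6},\quad\|\mathcal T\|\le Ck^{-2/3}.
\]
For large $k$ it has a unique solution, analytic in $\nu$, and $Y-Y^0=\cO(k^{-1/2})$ uniformly. By \eqref{P0}, the remaining equation is
\begin{equation}\label{disp}
a_-\mathcal E+a_+\mathcal E^{-1}=\cO(k^{-1/2}),
\end{equation}
with both sides analytic in $\nu$.

The zeros of the left side lie on the line $\Re\nu=\Gamma(\zeta)$ and are equally spaced, with spacing independent of $k$. Choose one, $\nu_0$, that is bounded as $k\to\infty$. The left side has modulus $2|a_+a_-|^{1/2}|\sinh((\nu-\nu_0)T/2)|$. By Rouch\'e's theorem, \eqref{disp} has a root within $\cO(k^{-1/2})$ of $\nu_0$. At this root $|Y(0)|\ge C^{-1}$ and $\mathfrak b(Y(0))=o(1)$. So $|\pi(Y(0))|\ge C^{-1}$, and $\varphi\ne0$. The solution is bounded and therefore decays exponentially.
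\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-spec}]
Let $\zeta^2$ increase to $\eta(x_m)$. Since $\eta(x_m)-\eta(x)=\cO((x-x_m)^2)$, Fatou's lemma gives $T\to\infty$. On the other hand, $\tau$ stays bounded on $[0,x_m-\delta]$ for each $\delta>0$. Hence $G/T\to g(x_m)/2$.

It remains to check that $a_+$ has a nonzero limit. In the limit, \eqref{etag} gives $u_r=(1+\xi)u_m$, and so $u_\ell=(3-\xi)u_m$. By Lemma \ref{lem-prof} and Proposition \ref{prop-window}, $u_r-u_m<\mu$ and $\gamma<5/4$. Thus $0<\xi<2(\gamma-1)/\gamma<2/5$. From $c^2/u^2=\gamma(1/u-1)$ we get
\[
M_r^{-2}=\frac{2+\gamma(1-\xi)}{1+\xi}>\frac{13}{7}>\frac{16}9,\qquad
M_\ell^{-2}=\frac{2-\gamma(1-\xi)}{3-\xi}\ge\frac{3+5\xi}{4(3-\xi)}\ge\frac14+\frac\xi2 .
\]
It follows that $\xi^2-2M_r\xi+M_\ell^{-2}>(\xi-\frac12)^2\ge0$. So $\log|a_+/a_-|$ stays bounded and $\Gamma(\zeta)\to g(x_m)/2>0$. Now apply Proposition \ref{prop-modes}.
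\end{proof}

\section{Nonlinear analysis}

Products of an unstable mode and its conjugate have frequencies in a fixed cone $|k|+|\Im\lambda|\le C_1\Re\lambda$. In such a cone the inverse of $L$ gains a full derivative. This offsets the derivative lost in the quasilinear terms and lets us sum the expansion in powers of the mode.

\begin{lemma}\label{lem-cone}
For each $C_1$ there is $C$ such that $L(\lambda,k)$ is invertible whenever $|k|+|\Im\lambda|\le C_1\Re\lambda$ and $\Re\lambda\ge C$. The solution of $L(V,\varphi)=(f,f_0)$ satisfies
\begin{equation}\label{cone}
\|V\|+|\lambda|^{-1}\|V'\|+|\lambda||\varphi|\le C\big(|\lambda|^{-1}\|f\|+|f_0|\big).
\end{equation}
\end{lemma}

\begin{proof}
The principal part of the problem is
\begin{equation}\label{princ}
A_1V'+(\lambda A_0+ikA_2)V=f,\qquad[dF_1\,V]-\varphi(\lambda[F_0]+ik[F_2])=f_0.
\end{equation}
All other terms, including $n$, occur in the interior equation and are bounded in $\cB$ by $C(\|V\|+|\lambda||\varphi|)$. For large $|\lambda|$ such terms are absorbed by a Neumann series, so it suffices to treat \eqref{princ}.

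By symmetry and compactness, the eigenvalues of $-|\lambda|^{-1}A_1^{-1}(\lambda A_0+ikA_2)$ stay away from the imaginary axis, uniformly in $x$ and in the cone. All four are stable for $x<0$, and three are stable for $x>0$. Conjugate to stable and unstable blocks, in bases in which the blocks have definite Hermitian parts. The derivative of the change of basis is again a term of size $C\|V\|$. The block system has a Green kernel bounded by $Ce^{-|\lambda||x-x'|/C}$. Its solutions in $\cB^1$ are a particular solution of norm at most $C\|f\|/|\lambda|$, plus decaying solutions on $x>0$ whose values at $0+$ fill the stable subspace of the frozen matrix.

The jump conditions are then four equations for $\varphi$ and three free parameters. By homogeneity and compactness, it is enough to show that the homogeneous problem with coefficients frozen at $0+$, and with $V(0-)=0$, has only the trivial decaying solution. This is the classical Lopatinski condition, which we verify. A decaying solution has $D^2\pi=c^2(\pi''-k^2\pi)$, so
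\[
\eta\pi'=\big(u\lambda-c\sqrt{\lambda^2+\eta k^2}\big)\pi,
\]
where the root has positive real part. Eliminating $U'$ from the principal parts of \eqref{ea} and \eqref{eb} gives $\lambda U-ikuW=M_r\sqrt{\lambda^2+\eta k^2}\,\pi$. With \eqref{RH}, this becomes
\[
\Big((1+M_\ell^{-2})\lambda+\frac{\eta k^2}{\lambda}+2M_r\sqrt{\lambda^2+\eta k^2}\Big)\psi=0.
\]
The bracket has positive real part. Hence $\psi=0$ and $V(0+)=0$.
\end{proof}

\begin{proposition}\label{prop-ancient}
Assume \eqref{H}. Let $k\ne0$, $\Re\lambda>0$ and $L(\lambda,k)\bv_1=0$. For small $\eps>0$, problem \eqref{NL1}--\eqref{NL3} has a real solution $(\bar V+V,N+n,\varphi)$ on some interval $(-\infty,t_0]$. It is smooth up to $x=0$ on each side, has the same period in $y$ as $e^{iky}$, and for some $K$ satisfies
\begin{equation}\label{ancient}
(V,\varphi)=2\eps\Re\big(e^{\lambda t+iky}\bv_1\big)+\cO\big(|t|^{2K}e^{2t\Re\lambda}\big),\qquad n=\cO(e^{t\Re\lambda}),
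\end{equation}
as $t\to-\infty$, in every piecewise $H^s$ norm.
\end{proposition}

\begin{proof}
For $j=(j_1,j_2)\in\mathbb N_0^2$ with $|j|=j_1+j_2\ge1$, put
\[
\lambda_j=j_1\lambda+j_2\bar\lambda,\qquad k_j=(j_1-j_2)k,\qquad \mathbf e_j=e^{\lambda_jt+ik_jy}.
\]
These frequencies lie in a fixed cone, and $\Re\lambda_j=|j|\Re\lambda$. Choose $J\ge1$ so that Lemma \ref{lem-cone} applies for $|j|>J$.

\emph{Step 1: terms of low order.} We look for $(V,\varphi)$ as a formal series $\sum\bv_j(t)\mathbf e_j$, with $\bv_j$ polynomial in $t$, $\bv_{(1,0)}=\bv_1$ and $\bv_{(0,1)}=\bar\bv_1$. After $n$ is eliminated by \eqref{NL3}, the equation for $|j|\ge2$ is
\[
L(\lambda_j+\partial_t,k_j)\bv_j=\mathbf f_j,
\]
where the polynomial $\mathbf f_j$ is determined by terms of lower order. The family $L(\cdot,k_j)$ is Fredholm in the right half-plane and invertible for large real arguments. By the analytic Fredholm theorem its inverse is meromorphic there. For a right side $t^l\mathbf f$, a polynomial solution is therefore
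\[
\operatorname*{Res}_{z=0}\ l!\,z^{-l-1}e^{zt}L(\lambda_j+z,k_j)^{-1}\mathbf f,
\]
whether or not $\lambda_j$ is an eigenvalue. We solve in this way for $|j|\le J$. As the equations are real, we can arrange that $\bv_{(j_2,j_1)}=\bar\bv_{(j_1,j_2)}$. Let $K\ge1$ bound the degrees, and put
\[
\bv^\eps=\sum_{|j|\le J}\eps^{|j|}\bv_j(t)\mathbf e_j.
\]

\emph{Step 2: function spaces.} Let $t_*\ge1$ be a constant to be chosen. For $r=0,\pm1$, let $\cS^r$ be the space of formal series
\[
f=\sum_{|j|\ge1}\ \sum_{l=0}^{K|j|}f_{jl}\,(t/t_*)^l\mathbf e_j,\qquad\|f\|_{\cS^r}=\sum|j|^r\|f_{jl}\|<\infty,
\]
with coefficients in $\cB$, or in $\C$ for quantities independent of $x$. Then $\cS^0$ is a Banach algebra and $\cS^{-1}$ is a module over it. The operators $\partial_t$ and $\partial_y$ are bounded from $\cS^r$ to $\cS^{r-1}$ for $r=0,1$. Let
\[
\mathcal X=\{(V,\varphi):V\in\cS^0,\ V_x\in\cS^{-1},\ \varphi\in\cS^1\}.
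\]

The explicit kernel of $(1+k_j^2-\partial_x^2)^{-1}$ shows that
\[
n=(1-\Delta)^{-1}(f_1+\partial_xf_2+\partial_yf_3)
\]
has $n,n_x,n_y$ bounded in $\cS^0$ by $C\sum\|f_i\|_{\cS^0}$. So, by a Neumann series, \eqref{NL3} determines $(n,n_x,n_y)\in\cS^0$ as an analytic function of small $(V,\varphi)\in\mathcal X$. The coefficients in \eqref{NL1}--\eqref{NL2} are rational in $\tilde V$ and regular near the closure of the range of $\bar V$. Each term contains at most one derivative of $V$. These equations therefore read $\mathcal F(V,\varphi)=0$, where
\[
\mathcal F:\mathcal X\to\cS^{-1}\times\cS^0
\]
is analytic near $0$ and $\mathcal F(0)=0$.

\emph{Step 3: terms of high order.} On the coefficient of $\mathbf e_j$, the derivative $d\mathcal F(0)$ acts as $L(\lambda_j,k_j)+(\partial_\lambda L)\partial_t$. For $|j|>J$, the first operator has a uniformly bounded inverse in the present norms, by \eqref{cone}. In the same norms $\partial_\lambda L=\cO(|j|^{-1})$, while $\partial_t$ has norm at most $K|j|/t_*$ on the polynomials allowed. Fix $t_*$ large. Then $d\mathcal F(0)$ is an isomorphism between the subspaces of series supported in $|j|>J$.

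By Step 1, if $\mathbf w$ is supported in $|j|>J$, so is $\mathcal F(\bv^\eps+\mathbf w)$. The implicit function theorem gives, for small $\eps$, a unique small such $\mathbf w$ with $\mathcal F(\bv^\eps+\mathbf w)=0$. By uniqueness it is real.

Choose $t_0<-t_*$ so that $|t|^Ke^{t\Re\lambda}\le1/2$ for $t\le t_0$. There the series converge geometrically, together with all their derivatives in $t$ and $y$, and their sums solve \eqref{NL1}--\eqref{NL3}. Terms with $|j|\ge2$ contribute the remainder in \eqref{ancient}. On each side of $x=0$ the equations can be solved for $V_x$ and $n_{xx}$. Induction then gives smoothness, and the same bounds for all $x$-derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
By Proposition \ref{prop-window} it suffices to assume \eqref{H} and \eqref{I}. Choose a large $k$ for which $e^{iky}$ has the prescribed period. Theorem \ref{theo-spec} gives an unstable mode with nonzero front displacement, and Proposition \ref{prop-ancient} gives a solution satisfying \eqref{ancient}. Decrease $t_0$ so that the front is a Lax shock for all $t\le t_0$ and $\varphi(t_0,\cdot)$ is not constant. In the original coordinates, with $q=-\nabla\tilde n$, this is an entropy solution of \eqref{sys}.

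The state at time $t_0$ depends on $y$, so it has positive $L^2$ distance from the functions of $x$ alone. Let $\eps_0$ be the smaller of this distance and the oscillation of $\varphi(t_0,\cdot)$. By \eqref{ancient}, the perturbation at time $t_0-T_\delta$ has $H^s$ size at most $C_se^{-T_\delta\Re\lambda}$. Choose $T_\delta$ to make this equal to $\delta/2$, and take $t_0-T_\delta$ as the initial time.
\end{proof}

\appendix

\section{Spectral stability in the nearly isothermal regime}

We prove Theorem \ref{theo-1d}. For $\gamma$ near $1$ the smooth parts of the profile have small total variation, whatever their width. We exploit this by an argument of Levinson type. Lemma \ref{lem-proj} below makes the argument uniform in $b$ and $\lambda$.

\subsection{A symmetric form of the equations}
Let $\eps=\sqrt{\gamma-1}$. Constants now depend only on $I$. For small $\eps$, \eqref{H} holds, and by Lemma \ref{lem-prof},
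\[
\int_{x\ne0}|u'|\le2\mu\le\eps^2,\qquad[\theta]=\mu(u_\ell-u_r)=\cO(\eps^2).
\]
The quantities $\rho$, $\theta$, $[\rho]$, $-[u]$ and $|u-\sqrt\theta|$ are bounded above and below by positive constants. We have $u>\sqrt\theta$ for $x<0$ and $u<\sqrt\theta$ for $x>0$.

Let $L(\lambda,0)(V,\varphi)=0$, with $\lambda\ne0$ and $\Re\lambda\ge0$. By conjugation we may assume $\Im\lambda\ge0$. In this appendix $(\varrho,U,W,\vartheta)$ are the components of $V$ itself. Then $n$ and $n'$ are continuous, and $\varphi$ appears only through $\sigma=\lambda\varphi$. The component $W$ is continuous and solves $\lambda W+uW'=0$, so it vanishes. Put
\[
\beta=\Big(\frac{\theta}{\theta(u_+)}\Big)^3=1+\cO(\eps^2),\qquad\kappa=\eps\sqrt{B_\theta(+\infty)},
\]
and define $Z=(\varrho,U,H,n_1,n_2)$ by
\[
\beta\vartheta=\eps H,\qquad n=\kappa n_1/\eps,\qquad n'=-\kappa n_2/\eps.
\]
The elliptic equation becomes
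\[
n_2'-(\kappa H-n_1)=0,\qquad n_1'+n_2=0.
\]
Multiply the mass and momentum rows of the linearization of \eqref{NL1} by $\beta\theta$, and the temperature row by $\eps\theta$. The five equations read
\begin{equation}\label{AB}
\bA Z'+(\lambda\bE+\bD)Z=f,\qquad x\ne0.
\end{equation}
The matrices are real symmetric:
\begin{gather*}
\bE=\diag(\beta\theta^2/\rho,\ \beta\theta\rho,\ \rho/\beta,\ 0,\ 0),\qquad Z^*\bD Z=|\kappa H-n_1|^2+|n_2|^2,\\
Z^*\bA Z=u\,Z^*\bE Z+2\Re\big(\beta\theta^2\bar\varrho U+\eps p\,\bar UH+\bar n_1n_2\big).
\end{gather*}
The vector $f$ collects the terms containing a derivative of the profile. Its last two components vanish, and
\begin{equation}\label{f}
|f|\le C\eps^{-1}|u'|\,\big(|(\varrho,U,H)|+|\sigma|\big).
\end{equation}
The jump conditions are $[n_1]=[n_2]=0$ and, with $\jmath=u\varrho+\rho(U-\sigma)$,
\begin{equation}\label{RH1}
[\jmath]=0,\qquad[U+\theta\varrho+\rho\vartheta]+\jmath[u]=0,\qquad[\gamma\eps^{-2}\vartheta+u(U-\sigma)]=0.
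\end{equation}

\subsection{Frozen coefficients}
We use the terminology of Appendix \ref{appB}. On each side define a reference system by freezing the coefficients at $0\pm$, setting $\beta=1$, and deleting the entries $\eps p$ of $\bA$. It splits into an acoustic block in $(\varrho,U)$ and a thermal block in $(H,n_1,n_2)$.

The acoustic block has speeds $u\pm\sqrt\theta$ and is uniformly definite. Its space $E^s$ is the whole plane on the left, and the line $\rho U=\sqrt\theta\,\varrho$ on the right.

In the thermal block, $Z^*\bA Z=|H|^2+2\Re\bar n_1n_2$ has signature $(2,1)$. So $E^u$ is a line. If $\omega$ is its eigenvalue, it is spanned by $Z_0=(1-\omega^2,\kappa,-\kappa\omega)$. Use the norm
\begin{equation}\label{znorm}
\|Z\|^2=|\varrho|^2+|U|^2+|H|^2+z|n_1|^2+z^{-1}|n_2|^2,\qquad z=|\omega|.
\end{equation}
The rescaling of $(n_1,n_2)$ that makes this norm Euclidean changes neither $\bA$ nor $\bE$. We have
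\[
2\kappa^2\Re\omega-|1-\omega^2|^2=-Z_0^*\bA Z_0=\frac{|Z_0^*(\lambda\bE+\bD)Z_0|}{|\omega|}\ge\kappa^2|\omega|.
\]
Hence $\|Z_0\|^2\le4\kappa^2|\omega|\le-4Z_0^*\bA Z_0$. The space $E^s$ is the orthogonal complement of $\bar Z_0$ for the Hermitian form $\bA$, so $\bA$ is uniformly positive on it. Thus the thermal block is definite, with an absolute constant.

The value of $z$ depends on $\rho$, and we need to compare its values on the two sides. On $E^u$ we have $z=|n_2/n_1|$, and each of the last two terms in \eqref{znorm} is at least $\|Z\|^2/4$. By Lemma \ref{lem-proj}, a small relative change $\delta$ in $\rho$ therefore changes $z$ by a factor $1+\cO(\delta)$. A bounded number of such steps leads from $\rho_\ell$ to $\rho_r$. So the two values of $z$ are comparable, and we may use one norm on both sides.

Let $\Pi^{s}(x),\Pi^u(x)$ be the spectral projections of \eqref{AB} frozen at $x$. By Lemma \ref{lem-proj}, these frozen systems are uniformly definite, and their projections are within $C\eps$ of those of the reference system on the same side. Applying the lemma to nearby values of $x$ gives $\|\partial_x\Pi^{s,u}\|\le C|u'|$.

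\subsection*{Proof of Theorem \ref{theo-1d}}
Let $S=\sup\|Z\|+|\sigma|$ and $Z^{s,u}=\Pi^{s,u}Z$. The matrix $\lambda\bE+\bD$ has nonnegative Hermitian part. Hence, for $i=s,u$,
\[
\big((Z^i)^*\bA Z^i\big)'\le C\big(|u'|\,\|Z\|+|f|\big)\|Z\|.
\]
By \eqref{f}, the right side has integral at most $C\eps S^2$. So for $x<x'$ on the same half-line, definiteness gives
\[
\|Z^s(x')\|^2\le C\|Z^s(x)\|^2+C\eps S^2,\qquad\|Z^u(x)\|^2\le C\|Z^u(x')\|^2+C\eps S^2.
\]
Write $\approx$ for equality up to $\cO(\sqrt\eps S)$. Since $Z(\pm\infty)=0$, we obtain $Z^s(0-)\approx0$, $Z^u(0+)\approx0$, and
\begin{equation}\label{supZ}
\sup\|Z\|\le C\big(\|Z(0-)\|+\|Z(0+)\|+\sqrt\eps S\big).
\end{equation}

Comparison with the reference systems gives $(\varrho,U)\approx0$ at $0-$ and $\rho U\approx\sqrt\theta\,\varrho$ at $0+$. Also $\vartheta=\cO(\eps S)$. The first two conditions in \eqref{RH1} now give, at $0+$,
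\[
(u+\sqrt\theta)\varrho\approx\sigma[\rho],\qquad(\theta+u\sqrt\theta)\varrho\approx\sigma\rho_\ell[u].
\]
As $[\rho]>0>[u]$, it follows that $\sigma\approx0$ and $(\varrho,U)(0+)\approx0$.

The last condition in \eqref{RH1} gives $[H]=\cO(\eps S)$. So the thermal parts of $Z(0-)$ and $Z(0+)$ agree up to $\cO(\eps S)$. They lie within $C\sqrt\eps S$ of subspaces on which the same form $|H|^2+2\Re\bar n_1n_2$ is uniformly negative and uniformly positive, respectively. Hence both are $\approx0$. By \eqref{supZ}, $S\le C\sqrt\eps S$. For small $\eps$ this forces $S=0$, so $V=0$ and $\varphi=\sigma/\lambda=0$. \qed

\section{Perturbation lemma for spectral projections}\label{appB}

Let $\bA,\bE,\bD$ be real symmetric matrices of size at most $5$, with $\bA$ invertible, $\bE,\bD\ge0$ and $\bE+\bD>0$. Let $\lambda\ne0$ lie in the closed first quadrant, and put $\bB=\lambda\bE+\bD$. An eigenpair $(\omega,Z)$ of $-\bA^{-1}\bB$ satisfies $\omega Z^*\bA Z=-Z^*\bB Z\ne0$. So $\omega$ is nonzero and lies in the closed first or third quadrant. Let $E^u$ and $E^s$ be the corresponding spectral subspaces, with projections $\Pi^u,\Pi^s$. These subspaces are orthogonal for the bilinear form $Y^\top\bA Z$.

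Put $\tilde\bB=(1-i)\bB$. A solution of $\bA Y'=-\tilde\bB Y$ with $Y(0)\in E^s$ has exponents in the sector $|\Im\omega|\le-\Re\omega$, $\omega\neq0$, and so decays. Moreover
\begin{equation}\label{en}
(Y^*\bA Y)'\le-2Y^*(|\lambda|\bE+\bD)Y.
\end{equation}
Thus $\bA$ is positive on $E^s$, and similarly negative on $E^u$. We call the system \emph{$c_0$-definite} if $|Z^*\bA Z|\ge c_0|Z|^2$ on $E^s$ and on $E^u$, and $|\bA^{\pm1}|\le c_0^{-1}$.

\begin{lemma}\label{lem-proj}
Let $(\bA_1,\bE_1,\bD,\lambda)$ be $c_0$-definite, and let $\bA_2,\bE_2$ be real symmetric with
\[
|\bA_2-\bA_1|\le\delta,\qquad-\delta\bE_1\le\bE_2-\bE_1\le\delta\bE_1.
\]
If $\delta\le\delta_0$, then $(\bA_2,\bE_2,\bD,\lambda)$ is $c_0/2$-definite and $|\Pi_2^s-\Pi_1^s|\le C\delta$. The constants $\delta_0>0$ and $C$ depend only on $c_0$.
\end{lemma}

\begin{proof}
We first show that a solution of a constant coefficient system of size at most $5$, with exponents $\omega_j$ in the sector above, satisfies
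\begin{equation}\label{TV}
\int_0^\infty|Y'|\,dt\le C\sup_{t\ge0}|Y|
\end{equation}
with an absolute constant. Let $r(z)$ be $z$ times the Laplace transform of a component of $Y$. Then $|r|\le\sup|Y|$ on $(0,\infty)$, and $r=P/\prod(z-\omega_j)$ with $\deg P\le5$. Outside the discs $D_j=\{|z-\omega_j|<|\omega_j|/2\}$, and in particular on $(0,\infty)$, the denominator is comparable in modulus to $\prod(|z|+|\omega_j|)$. By equivalence of norms on polynomials and scaling, $|P(z)|\le C\max_{[|z|,2|z|]}|P|$. So $|r|\le C\sup|Y|$ outside the discs. Integrating $r(z)e^{zt}$ over the boundary of $\bigcup D_j$ gives
\[
|Y'(t)|\le C\sup|Y|\,\sum_j|\omega_j|e^{-|\omega_j|t/5},
\]
and \eqref{TV} follows.

Suppose for the moment that the second system is $c_0/2$-definite. Let
\[
\bA_1Y'=-\tilde\bB_1Y,\quad Y(0)\in E_1^s,\qquad\bA_2Z'=\tilde\bB_2Z,\quad Z(0)\in E_2^u.
\]
Both solutions decay as $t\to\infty$. By \eqref{en} and definiteness,
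\[
\sup|Y|^2+|\lambda|\int_0^\infty Y^*\bE_1Y\,dt\le C|Y(0)|^2,
\]
and the same bound holds for $Z$. By symmetry of the matrices,
\[
(Y^\top\bA_2Z)'=(Y')^\top(\bA_2-\bA_1)Z+(1-i)\lambda\,Y^\top(\bE_2-\bE_1)Z.
\]
Integrating, and using \eqref{TV} and the Cauchy--Schwarz inequality, we find
\[
|Y(0)^\top\bA_1Z(0)|\le C\delta|Y(0)||Z(0)|.
\]
Definiteness bounds all the projections, and $X^\top\bA_1\Pi_1^sZ=(\Pi_1^sX)^\top\bA_1Z$ for all $X,Z$. Hence $|\Pi_1^s\Pi_2^u|\le C\delta$. In the same way $|\Pi_1^u\Pi_2^s|\le C\delta$. Therefore
\[
|\Pi_1^s-\Pi_2^s|=|\Pi_1^s\Pi_2^u-\Pi_1^u\Pi_2^s|\le C\delta.
\]
For small $\delta_0$ this estimate shows that the second system is in fact $3c_0/4$-definite. A continuity argument along the segment joining the two systems then removes the provisional assumption.
\end{proof}

\end{document}
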